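\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tr{\mathrm{tr}\,}

\begin{document}
\title{The loss of determinism for theories mixing the two Ricci tensors in the Palatini formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A general affine connection has two inequivalent Ricci tensors, $\widetilde R_{\mu\nu}$ and $R_{\mu\nu}$. Osorio and Santill\'an proposed the study of the Palatini lagrangians $L(aR_{(\mu\nu)}+b\widetilde R_{(\mu\nu)})$ with $a+b=1$, and examined the case $a=1$. Here the whole family is classified, in every dimension $n\geq4$, for analytic lagrangians with an Einstein limit coupled to free scalar fields. It is proved that initial data determine the linearized evolution locally, around all solutions close to flat space, if and only if $ab=0$ or $L=f(R)$. In every other case there are exact cosmologies of arbitrarily small curvature on which a gravitational wave can appear at once along a spacelike slice, although its kinetic terms have the usual sign. The connection equation is solved for all $a$. The case $a=1$ turns out to be equivalent to $a=0$, and its torsion is found in closed form. For lagrangians depending separately on the two tensors an explicit obstruction is obtained, which leaves only three candidate quadratic terms besides $R^2$.
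\end{abstract}

\section{Introduction}

Lagrangians that are non linear in the curvature are widely used to model the early universe and compact objects. In the Palatini formalism, where the connection is independent of the metric, their field equations are of second order. This does not guarantee that initial data determine the evolution, a question which has to be settled for each class of models.

The best understood class depends on the symmetric part of $\widetilde R_{\mu\nu}=R^\rho{}_{\mu\rho\nu}$. Its torsion is a projective mode \cite{olmo}, and it can be rewritten as General Relativity with modified matter \cite{mff,map}. There is however a second contraction, the co-Ricci tensor $R^\mu{}_\nu=g^{\alpha\beta}R^\mu{}_{\alpha\nu\beta}$. The need for new methods to include it was pointed out in \cite{bho}. Osorio and Santill\'an \cite{os} proposed the family $L(aR_{(\mu\nu)}+b\widetilde R_{(\mu\nu)})$ and studied $a=1$. They reduced the torsion to a $24\times24$ linear system, solved the two dimensional analogue, and argued that the torsion cannot in general be set to zero.

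Later work has concentrated on ghosts. Annala and R\"as\"anen \cite{ar} analysed Ricci-type actions with a non degenerate Legendre transformation around flat space. They also treated Friedmann backgrounds when the symmetric Ricci tensors enter only through their trace and their difference (in the present sign convention), and reported a tensor ghost on some of these backgrounds; see also \cite{nr}. Barker and Marzo \cite{bm} computed the flat space spectra of all quadratic Ricci-type actions. These analyses do not decide the family of \cite{os}. Its Legendre transformation in the two tensors is degenerate, and the effect found below is absent around flat space.

The present work settles this family. Theorem 1 shows that the only members with a locally unique linearized evolution near flat space are those with $ab=0$ and the $f(R)$ models. The mechanism is simple. When both tensors are present, the time derivatives and the space derivatives of a gravitational wave act on two different combinations of the fields. One of them then obeys a purely spatial equation. Theorems 2 and 3 extend the obstruction to lagrangians depending separately on the two tensors.

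Several tools are borrowed. The auxiliary field action is of the type used in \cite{mff,ar}. Conjugate connections are classical \cite{ns}, and have been applied to gravity, for instance, in \cite{hhs}. The link between characteristic surfaces and solutions vanishing on one side of them is standard \cite{horm}.

\section{The equations of motion}

The dimension is $n\geq4$, the signature is $(-,+,\dots,+)$ and $8\pi G=1$. Latin indices are summed only when indicated. The curvature is
$$
R^\alpha{}_{\beta\mu\nu}=\partial_\mu\Gamma^\alpha_{\beta\nu}-\partial_\nu\Gamma^\alpha_{\beta\mu}+\Gamma^\alpha_{\rho\mu}\Gamma^\rho_{\beta\nu}-\Gamma^\alpha_{\rho\nu}\Gamma^\rho_{\beta\mu},
$$
and the torsion is $T^\alpha_{\beta\mu}=\Gamma^\alpha_{[\beta\mu]}$. The tensors $A_{\mu\nu}=\widetilde R_{(\mu\nu)}$ and $B_{\mu\nu}=R_{(\mu\nu)}$ have the same trace $R$. The action is
\be\label{action}
S=\frac12\int\sqrt{-g}\,\Big[L(g,A,B)-\sum_{I=0}^{n-1}g^{\mu\nu}\partial_\mu\phi^I\partial_\nu\phi^I\Big]d^nx .
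\ee
Throughout, $L$ is a parity even scalar, analytic near $A=B=0$, and equal to $R$ up to quadratic terms. The family of \cite{os} is
\be\label{family}
L=L(g,\Sigma),\qquad \Sigma=aB+bA,\qquad a+b=1 .
\ee
The projective transformation $\Gamma^\alpha_{\beta\mu}\to\Gamma^\alpha_{\beta\mu}+\delta^\alpha_\beta\xi_\mu$ adds $2\delta^\alpha_\beta\partial_{[\mu}\xi_{\nu]}$ to the curvature. It changes both Ricci tensors by antisymmetric terms, so it is a gauge symmetry of (\ref{action}).

It is convenient to regard $A$ and $B$ as independent fields, and to replace $\sqrt{-g}L$ by
\be\label{first}
\tfrac12P_\alpha{}^{\beta\mu\nu}R^\alpha{}_{\beta\mu\nu}+\sqrt{-g}\,\big[L(g,A,B)-U^{\mu\nu}A_{\mu\nu}-V^{\mu\nu}B_{\mu\nu}\big],
\ee
where $U$ and $V$ are symmetric and
$$
P_\alpha{}^{\beta\mu\nu}=\sqrt{-g}\,\big(\delta^\mu_\alpha U^{\beta\nu}+V^\mu_\alpha g^{\beta\nu}\big)-(\mu\leftrightarrow\nu).
$$
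Variation of $U$ and $V$ identifies $A$ and $B$ with the Ricci tensors. Variation of $A$ and $B$ gives $U=\partial L/\partial A$ and $V=\partial L/\partial B$. Hence the two actions are equivalent, with no condition on the Hessian of $L$. For the family (\ref{family}), $U=bW$ and $V=aW$ with $W=\partial L/\partial\Sigma$.

Up to a total derivative, the connection enters (\ref{first}) through
\be\label{conn}
-\partial_\mu P_\alpha{}^{\beta\mu\nu}\,\Gamma^\alpha_{\beta\nu}+Q,\qquad Q=P_\alpha{}^{\beta\mu\nu}\Gamma^\alpha_{\rho\mu}\Gamma^\rho_{\beta\nu}.
\ee
When $g$, $U$ and $V$ are diagonal at a point, denote the eigenvalues of $U^\mu_\nu$, $V^\mu_\nu$, $W^\mu_\nu$ by $u_i$, $v_i$, $w_i$. For distinct indices define
$$
p_{ij}=v_i+u_j,\qquad \pi_{ij}=\sqrt{-g}\,g^{jj}p_{ij},\qquad m_{ij}=p_{ij}p_{ji},
$$
$$
\Delta_{ijk}=p_{ki}p_{ij}p_{jk}+p_{kj}p_{ji}p_{ik}.
$$
At zero curvature $p_{ij}=1$. For the family (\ref{family}), $p_{ij}=aw_i+bw_j$.

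\medskip
\textbf{Proposition 1:} At such a point the connection equation has a solution, unique up to a projective transformation, if and only if all $p_{ij}\neq0$ and, for every $k$, the matrix $(\Delta_{ijk})_{i,j\neq k}$ with zero diagonal is invertible. For $n=4$ the last condition is simply $\Delta_{ijk}\neq0$ for all triples.

\medskip
\texttt{Proof:} The only non zero components of $P$ are $P_i{}^{jij}=-P_i{}^{jji}=\pi_{ij}$, so
$$
Q=\sum_{i\neq j}\pi_{ij}\sum_k\big(\Gamma^i_{ki}\Gamma^k_{jj}-\Gamma^i_{kj}\Gamma^k_{ji}\big).
$$
For distinct $i,j,k$, the components $x_1=\Gamma^i_{kj}$, $x_2=\Gamma^k_{ji}$, $x_3=\Gamma^j_{ik}$ couple only among themselves. Their contribution to (\ref{conn}) is
\be\label{tern}
f_1x_1+f_2x_2+f_3x_3-(\kappa_3x_1x_2+\kappa_1x_2x_3+\kappa_2x_3x_1),
\ee
with sources $f_l$ and $(\kappa_1,\kappa_2,\kappa_3)=(\pi_{ki},\pi_{jk},\pi_{ij})$. This block is non degenerate exactly when $\kappa_1\kappa_2\kappa_3\neq0$. Its stationary point and stationary value are then
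\be\label{tsol}
x_1=\frac{\kappa_2f_2+\kappa_3f_3-\kappa_1f_1}{2\kappa_2\kappa_3}\quad\text{and cyclically,}
\ee
\be\label{tval}
\frac{-(\kappa_1f_1-\kappa_2f_2)^2+2\kappa_3f_3(\kappa_1f_1+\kappa_2f_2)-\kappa_3^2f_3^2}{4\kappa_1\kappa_2\kappa_3}.
\ee
The remaining components form one block for each $k$. With $y_i=\Gamma^i_{ki}$, $\bar y_i=\Gamma^k_{ii}$ and $\chi_i=\Gamma^k_{kk}-\Gamma^i_{ik}$, where $i,j\neq k$, its contribution to $Q$ is
$$
\sum_{i\neq j}\pi_{ij}y_i\bar y_j+\sum_i\chi_i(\pi_{ik}y_i+\pi_{ki}\bar y_i).
$$
The projective mode is absent, and it has no source because $P_\alpha{}^{\alpha\mu\nu}=0$. A shift of $\bar y_i$ removes the source of $\chi_i$. Then $\chi_i$ is a multiplier, fixed by the $y_i$ equation, which imposes $y_i=\pi_{ki}s_i$ and $\bar y_i=-\pi_{ik}s_i$ for some $s_i$. The quadratic form that remains is
$$
-(-g)^{3/2}g^{kk}\sum_{i<j}\Delta_{ijk}\,(g^{ii}s_i)(g^{jj}s_j).
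$$
This proves the criterion. For $n=4$ the last form is again of the type (\ref{tern}), so (\ref{tsol}) yields the whole connection. $\square$

\medskip
The property to be investigated is the following.

\medskip
\textbf{Definition:} A smooth solution is \emph{deterministic} at a point $x$ of a slice $t=t_0$ if every smooth solution of the linearized equations, defined near $x$ and vanishing for $t\leq t_0$, is pure gauge in some neighbourhood of $x$. Pure gauge means an infinitesimal diffeomorphism plus a projective transformation. A theory is \emph{deterministic near flat space} if there is $\delta>0$ such that every solution is deterministic wherever the components of $g_{\mu\nu}-\eta_{\mu\nu}$, $\partial_\mu\phi^I$, $A_{\mu\nu}$ and $B_{\mu\nu}$ are smaller than $\delta$.

\medskip
This is the local uniqueness property of hyperbolic equations. It demands neither existence nor stability.

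\section{Some particular cases}

\subsection{The case of a single Ricci tensor}

The conjugate connection $\Gamma^*$ is defined by
$$
\partial_\mu g_{\alpha\beta}=g_{\rho\beta}\Gamma^\rho_{\alpha\mu}+g_{\alpha\rho}\Gamma^{*\rho}_{\beta\mu},\qquad\text{that is,}\qquad \Gamma^\alpha_{\beta\mu}=\Gamma^{*\alpha}_{\beta\mu}+g^{\alpha\rho}\nabla^*_\mu g_{\rho\beta}.
$$
Commuting two derivatives in $\partial_\mu g(X,Y)=g(\nabla_\mu X,Y)+g(X,\nabla_\mu^*Y)$ gives the familiar identity $R^*_{\alpha\beta\mu\nu}=-R_{\beta\alpha\mu\nu}$.

\medskip
\textbf{Proposition 2:} The map $(g,\Gamma)\to(g,\Gamma^*)$ is an equivalence between the theories (\ref{family}) with parameters $(a,b)$ and $(b,a)$. For $a=1$ and $W$ invertible, define the metric $q$ by $\sqrt{|q|}\,q^{\mu\nu}=\sqrt{-g}\,W^{\mu\nu}$. Then the general solution of the connection equation is
\be\label{closed}
\Gamma^\alpha_{\beta\mu}=\Gamma(q)^\alpha_{\beta\mu}+g^{\alpha\rho}\nabla^q_\mu g_{\rho\beta}+\delta^\alpha_\beta\xi_\mu,\qquad
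T^\alpha_{\beta\mu}=g^{\alpha\rho}\nabla^q_{[\mu}g_{\beta]\rho}+\delta^\alpha_{[\beta}\xi_{\mu]},
\ee
where $\Gamma(q)$ and $\nabla^q$ refer to the Levi-Civita connection of $q$, and $\xi_\mu$ is arbitrary.

\medskip
\texttt{Proof:} The identity above gives $\widetilde R^*_{\beta\nu}=g^{\alpha\mu}R_{\beta\alpha\nu\mu}=R_{\beta\nu}$. Thus the map is a local involution which exchanges $A$ and $B$. It leaves the matter action unchanged, commutes with diffeomorphisms, and sends $\xi_\mu$ to $-\xi_\mu$. For $a=0$ and $W$ invertible, the general solution is $\Gamma(q)$ plus a projective term \cite{olmo}. Its conjugate is (\ref{closed}). $\square$

\medskip
\textbf{Remark 1:} Formula (\ref{closed}) gives in any dimension the torsion that was left implicit in \cite{os}. Contrary to what was suggested there, the co-Ricci theory is projectively invariant and equivalent to that of \cite{olmo}. The expectation that its torsion cannot be discarded is nevertheless correct. For the metric (\ref{bianchi}) below with $w_1=w_2$, (\ref{closed}) gives
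$$
T^1_{10}-T^2_{20}=\frac12\Big(1-\frac{w_0}{w_1}\Big)\Big(\frac{\dot h_1}{h_1}-\frac{\dot h_2}{h_2}\Big),
$$
which is independent of $\xi_\mu$.

\medskip
\textbf{Proposition 3:} If $ab=0$ or $L=f(R)$, the theory (\ref{family}) is deterministic near flat space.

\medskip
\texttt{Proof:} For $L=f(R)$ the action does not depend on $a$. By Proposition 2 it is therefore enough to take $a=0$. Proposition 1 and continuity allow the elimination of $\Gamma$ near $W=g$. The lagrangian becomes one half of
$$
\sqrt{-q}\,q^{\mu\nu}\big(R_{\mu\nu}(q)-\Sigma_{\mu\nu}\big)+\sqrt{-g}\,\Big[L(g,\Sigma)-\sum_Ig^{\mu\nu}\partial_\mu\phi^I\partial_\nu\phi^I\Big].
$$
The equations of $g$ and $\Sigma$ are algebraic. At $g=q$, $\Sigma=0$, $\partial\phi=0$ their Jacobian is triangular. Its diagonal blocks are the maps $\delta\Sigma\mapsto\delta\Sigma-\frac12g\,\tr\delta\Sigma$ and $\delta g\mapsto\delta(\sqrt{-g}g^{\mu\nu})$, and both are invertible. So $g$ and $\Sigma$ are analytic functions of $q$ and $\partial\phi$. As in \cite{mff,map}, what remains is General Relativity for $q$ with a matter lagrangian
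$$
\widetilde L(q,\partial\phi)=-\tfrac12\sum_Iq^{\mu\nu}\partial_\mu\phi^I\partial_\nu\phi^I+O\big((\partial\phi)^4\big).
$$
Consider a perturbation vanishing for $t\leq t_0$. It can be brought to the de Donder gauge by solving a wave equation with zero data, and it then still vanishes for $t\leq t_0$. In this gauge the principal part of the linearized system is block diagonal. It equals $\Box_q$ on $\delta q$. On $\delta\phi$ its coefficients are minus the Hessian of $\widetilde L$ in $\partial\phi$, which is symmetric and close to $\eta^{\mu\nu}\delta_{IJ}$. The usual energy estimate in a truncated cone gives $\delta q=\delta\phi=0$ near $x$. Hence $\delta g=0$ and $\delta\Gamma$ is projective. $\square$

\subsection{The case of homogeneous space times}

Return now to a general $L(g,A,B)$, and consider the Bianchi I ansatz
\be\label{bianchi}
g=-dt^2+\sum_{i\geq1}h_i^2(t)(dx^i)^2,\qquad \dot\phi^0=\frac{\lambda_0}{\sqrt{-g}},\qquad \phi^i=\lambda_ix^i .
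\ee
The connection depends only on $t$, and only the block $k=0$ of Proposition 1 is turned on. The projective gauge is $\Gamma^0_{00}=0$. This ansatz is invariant under the spatial translations and reflections, combined with shifts and sign changes of the $\phi^i$. The scalar equations hold, and the only other equations that are not trivial by symmetry are those of this block and of the diagonal of the metric. Let $\lambda=\max|\lambda_I|$.

\medskip
\textbf{Proposition 4:} For all small $\lambda_I$ there is a solution of this form, analytic near $t=0$, which tends to flat space with all its derivatives as $\lambda\to0$. At $t=0$ the eigenvalues of $A$ and $B$ are analytic in the $\lambda_I^2$, and
\be\label{AB}
A^\mu_\nu,\ B^\mu_\nu=\mathrm{diag}(-\lambda_0^2,\lambda_1^2,\dots,\lambda_{n-1}^2)+O(\lambda^4).
\ee
If $\lambda_i=0$ for $i\geq1$, it is a Friedmann solution.

\medskip
\texttt{Proof:} Put $K_{ij}=g^{jj}R^i{}_{jij}$ for $i\neq j$. Then $A^j_j=\sum_iK_{ij}$ and $B^i_i=\sum_jK_{ij}$, so $p_{ij}=\partial L/\partial K_{ij}$. The metric equations are
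\be\label{metric}
\sum_{i}p_{ij}K_{ij}-\tfrac12L=T^j_j,\qquad j=0,\dots,n-1,
\ee
where $T^\mu_\nu$ is the stress tensor of the scalars. For spatial $i\neq j$,
$$
R^i{}_{jij}=y_i\bar y_j,\qquad R^0{}_{i0i}=\dot{\bar y}_i+\chi_i\bar y_i,\qquad R^i{}_{0i0}=-\dot y_i+\chi_iy_i .
$$
Variation of $\sum\pi_{ij}R^i{}_{jij}$ gives $y_i=\pi_{0i}s_i$, $\bar y_i=-\pi_{i0}s_i$, and
$$
\dot\pi_{i0}+\chi_i\pi_{i0}+\sum_j\pi_{ij}\bar y_j=0,\qquad -\dot\pi_{0i}+\chi_i\pi_{0i}+\sum_j\pi_{ji}y_j=0 ,
$$
with sums over spatial $j\neq i$. Define $\sigma_i=-\pi_{i0}\pi_{0i}$ and $\tau_{ij}=-\pi_{0i}\pi_{ij}\pi_{j0}$. One of the last two equations fixes $\chi_i$, and the other becomes
\be\label{sdot}
\dot\sigma_i=\sum_j(\tau_{ij}+\tau_{ji})s_j .
\ee
The curvature is then given by
\be\label{K}
\begin{gathered}
\sqrt{-g}\,p_{ij}K_{ij}=\tau_{ij}s_is_j,\qquad \sqrt{-g}\,p_{0i}K_{0i}=\sigma_i\dot s_i+s_i\sum_j\tau_{ij}s_j,\\
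\sqrt{-g}\,p_{i0}K_{i0}=\sigma_i\dot s_i+s_i\sum_j\tau_{ji}s_j .
\end{gathered}
\ee
Regard (\ref{K}), the spatial equations (\ref{metric}) and the definition of $\sigma_i$ as algebraic equations for $(K,\dot s,h)$, given $(\sigma,s,\lambda_I^2)$. Linearize in the unknowns at $\sigma_i=h_i=1$, with $s$, $\dot s$, $K$ and $\lambda$ zero. Then (\ref{K}) gives $\delta K_{ij}=0$ and $\delta K_{0i}=\delta K_{i0}=\delta\dot s_i$. Next, (\ref{metric}) gives $\sum_{i\neq j}\delta\dot s_i=0$ for each $j$, so $\delta\dot s=0$. Finally $\sum_{j\neq i}\delta h_j=0$ for each $i$, so $\delta h=0$. The implicit function theorem therefore applies. Together with (\ref{sdot}) it yields an analytic system of ordinary differential equations for $(\sigma,s)$.

The equation (\ref{metric}) with $j=0$ is a constraint. It is preserved in time by the Noether identity for reparametrizations of $t$. Take $\sigma_i=1$ and $s_i=s$ at $t=0$. All the algebraic equations are then analytic in $s^2$ and $\lambda_I^2$, and the constraint reads
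$$
(n-1)(n-2)s^2=\sum_I\lambda_I^2+\text{higher orders}.
$$
This determines $s^2\geq0$ analytically. At lowest order $K$ is symmetric and (\ref{metric}) are the Einstein equations, which gives (\ref{AB}). If $\lambda_i=0$ for $i\geq1$, the system and the data are invariant under permutations of the axes, so the solution is isotropic. $\square$

\medskip
Since $\dot\sigma=O(\lambda)$ and $\dot s=O(\lambda^2)$, the connection is $O(\lambda)$, and each time derivative of a background quantity adds a factor $O(\lambda)$.

\section{The difficulties of mixing the two Ricci tensors}

The main result of this work is that the converse of Proposition 3 holds.

\medskip
\textbf{Theorem 1:} For $n\geq4$, the theory (\ref{action}) with the lagrangian (\ref{family}) is deterministic near flat space if and only if $ab=0$ or $L=f(R)$. In all other cases the solutions of Proposition 4 fail to be deterministic at $t=0$ for an open dense set of small $\lambda_I$.

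\medskip
The proof occupies the next three subsections. Most of it applies to any $L(g,A,B)$.

\subsection{The action for a cross polarized wave}

Take a solution of the form (\ref{bianchi}), analytic in $t$, with all $p_{ij}>0$. Consider perturbations depending on $t$ and $z=x^3$, which are odd under the reflections of $x^1$ and of $x^2$, and even under those of $x^4,\dots,x^{n-1}$. By symmetry they decouple from all the others. Hence the full linearized equations for them follow from the second variation restricted to this sector.

The scalar fields are not perturbed. Symmetric tensors have only a $12$ component, and the indices of $\delta\Gamma$ are a permutation of $(k,1,2)$ with $k=0$ or $k=3$. In the $12$ plane write
$$
g^{-1}=ee^T,\qquad e=\mathrm{diag}(h_1^{-1},h_2^{-1})\exp\Big(\frac{\gamma J}{2}\Big),\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix},
$$
so that $\sqrt{-g}$ is unchanged. In the frame $e$, let the perturbations of $U,V,A,B$ be $\hat uJ,\hat vJ,\hat AJ,\hat BJ$, and set $X=(\gamma,\hat u,\hat v)$.

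At second order the bracket in (\ref{first}) equals
$$
(\hat A,\hat B)\,H\,(\hat A,\hat B)^T-2\hat u\hat A-2\hat v\hat B,
$$
where the symmetric $2\times2$ matrix $H(t)$ is the corresponding block of the Hessian of $L$. By analyticity its rank is locally constant, except at isolated times. Away from these times $\hat A$ and $\hat B$ can be eliminated. Their component along $\ker H$ is a multiplier, which restricts $(\hat u,\hat v)$ to $\mathrm{Im}\,H$. The rest gives $-H^{-1}[\hat u,\hat v]$, where $H^{-1}$ is the inverse quadratic form on $\mathrm{Im}\,H$.

An infinitesimal rotation of $A$ and $B$ in the $12$ plane rotates $U$ and $V$ in the same way. Therefore
\be\label{rot}
(u_1-u_2,\;v_1-v_2)\in\mathrm{Im}\,H .
\ee

The perturbation $\delta\Gamma$ consists of four blocks (\ref{tern}), labelled by $k\in\{0,3\}$ and $(i,j)=(1,2),(2,1)$. Introduce the $2\times2$ matrices
$$
F^j{}_i=P_i{}^{kjk}=\sqrt{-g}\,g^{kk}\big(V^j_i+u_k\delta^j_i\big),\qquad G^{ji}=P_k{}^{jki}=\sqrt{-g}\,\big(U^{ji}+v_kg^{ji}\big).
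$$
From (\ref{conn}), the sources of these blocks are
$$
f_1=\partial_k\delta F^j{}_i+\dots,\qquad f_2=-\partial_k\delta G^{ji}+\dots,\qquad f_3=\dots
$$
The dots are products of $\delta P$ with the background connection, so they are linear in $X$ and contain no derivatives of it. They are absent for $k=3$, because the index $3$ occurs an even number of times in both factors.

On the background $F^j{}_j=\pi_{jk}=\kappa_2$ and $G^{ii}=\pi_{ki}=\kappa_1$. It follows that
$$
\kappa_1f_1-\kappa_2f_2=\partial_k\,\delta(FG)^{ji}+\dots
$$
Now $FG=-g\,g^{kk}\,e\,(V+u_k)(U+v_k)\,e^T$, with $U$ and $V$ written in the frame $e$. Expanding this product gives
$$
\delta(FG)^{12}=\frac{-g\,g^{kk}}{h_1h_2}(\psi_k+\zeta),\qquad \delta(FG)^{21}=\frac{-g\,g^{kk}}{h_1h_2}(\psi_k-\zeta),
$$
where
\be\label{psi}
\begin{aligned}
2\psi_k&=(m_{k1}+m_{k2})\gamma+(p_{1k}+p_{2k})\hat u+(p_{k1}+p_{k2})\hat v,\\
2\zeta&=(v_1-v_2)\hat u-(u_1-u_2)\hat v .
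\end{aligned}
\ee
The connection is eliminated by means of (\ref{tval}). Up to the overall factor $\frac12\sqrt{-g}$, the quadratic lagrangian is
\be\label{quad}
\begin{aligned}
{\cal L}_2={}&-\frac14\sum_{k=0,3}g^{kk}\left[\frac{(\partial_k\psi_k+\partial_k\zeta)^2}{p_{k2}\,p_{21}\,p_{1k}}+\frac{(\partial_k\psi_k-\partial_k\zeta)^2}{p_{k1}\,p_{12}\,p_{2k}}\right]\\
&-H^{-1}[\hat u,\hat v]+X^TN\dot X+X^TMX .
\end{aligned}
\ee
Here $N(t)$ and $M(t)$ collect the terms due to the background connection, curvature and matter. Their form is not needed, and no approximation has been made.

All the kinetic terms in (\ref{quad}) have the usual sign. However, the leading time derivatives act on $\psi_0$ and the space derivatives act on $\psi_3$. For $a=0$ one finds $\zeta=0$ and $\psi_0/w_0=\psi_3/w_3$, and (\ref{quad}) gives an ordinary wave equation. The situation is very different when $\psi_0$ and $\psi_3$ are independent.

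\subsection{The appearance of waves without initial data}

A prime denotes $\partial_z$ in what follows.

\medskip
\textbf{Lemma:} Let $X=(\alpha,\zeta,\beta)$, where $\zeta$ may be absent, and
\be\label{normal}
{\cal L}=\tfrac12\big(e_1\dot\alpha^2+e_2\dot\zeta^2-e_3\zeta'^2-e_4\beta'^2\big)+X^TN\dot X+X^TMX .
\ee
Assume that all the coefficients are smooth functions of $t$ near $t_0$, and that $e_l>0$. Let $f(t)$ be smooth and zero for $t\leq t_0$. Then the equations of motion have a smooth solution, defined for $t$ near $t_0$ and all $z$, which vanishes for $t\leq t_0$ and satisfies $\beta(t,0)=f(t)$.

\medskip
\texttt{Proof:} Integration by parts reduces the first order terms to $(N_1\zeta+N_2\beta)\dot\alpha+N_3\beta\dot\zeta$. Define
$$
\varpi_1=e_1\dot\alpha+N_1\zeta+N_2\beta,\qquad \varpi_2=e_2\dot\zeta+N_3\beta,\qquad \eta=\zeta',
$$
$$
Y_1=\big(\alpha,\;\varpi_1,\;\zeta,\;\varpi_2\pm\sqrt{e_2e_3}\,\eta\big),\qquad Y_2=(\beta,\beta').
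$$
Let $\approx$ denote equality up to a linear combination of the entries of $Y=(Y_1,Y_2)$. The equations are
$$
\dot\alpha\approx\dot\varpi_1\approx\dot\zeta\approx0,\qquad \dot\varpi_2\approx e_3\eta',\qquad e_2\dot\eta=\varpi_2'-N_3\beta',\qquad \beta''\approx0 .
$$
Equivalently,
$$
(\partial_t+E\,\partial_z)Y_1\approx0,\qquad \partial_zY_2\approx0,
$$
with $E(t)$ diagonal and entries $0$ or $\pm\sqrt{e_3/e_2}$.

Impose $Y_1=0$ at $t=t_0$ and $Y_2=(f,0)$ at $z=0$. Integrate the first equation backwards along its characteristics, and the second along $t=\mathrm{const}$ towards $z=0$. This gives an integral equation $Y=Y^{(0)}+{\cal K}Y$. Choose $c>\sup|E|$ and use the norm
$$
\|Y\|=\sup e^{-\Lambda(2ct+|z|)}|Y| .
$$
Along every path of integration, $2ct+|z|$ decreases at a rate bounded away from zero. Hence $\|{\cal K}\|=O(1/\Lambda)$, and the Neumann series converges for large $\Lambda$.

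A derivative of ${\cal K}Y$ is a sum of integrals of derivatives of $Y$ and of terms with one derivative fewer. So ${\cal K}$ is also a contraction for each norm $\sum_{j+l\leq m}\Lambda^{-(j+l)/2}\|\partial_t^j\partial_z^lY\|$ when $\Lambda$ is large, and the solution is smooth. Every term of the series vanishes for $t\leq t_0$. Finally the system implies $\partial_t(\eta-\zeta')=0$, so $\eta=\zeta'$. $\square$

\medskip
\textbf{Remark 2:} Let $f$ be positive and increasing for $t>t_0$. The same estimate on $[t_0,t]$ gives $Y_1=O((t-t_0)f(t))$ on bounded intervals of $z$. Therefore $\beta(t,z)/f(t)\to\cosh(\sqrt\kappa\,z)$ as $t\downarrow t_0$, where $\kappa$ is the coefficient of $\beta$ in the equation for $\beta''$ at $t_0$. The wave is thus present at once at arbitrarily large distances.

\medskip
\textbf{Remark 3:} When (\ref{quad}) has the form (\ref{normal}) and $f>0$ for $t>t_0$, this solution is not pure gauge near $(t_0,0)$. Indeed, suppose that it is generated by a vector $\varepsilon^\mu$. Since $\delta g_{0\mu}=0$, one has $\dot\varepsilon^0=0$ and $h_i^2\dot\varepsilon^i=\partial_i\varepsilon^0$, so $\varepsilon^\mu$ is analytic in $t$. The tensors $g$, $U$ and $V$ are projectively invariant, so their perturbations are Lie derivatives, and are analytic in $t$ as well. As they vanish for $t\leq t_0$, they vanish identically. This contradicts $\beta(t,0)=f(t)$.

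\subsection{The argument for an arbitrary lagrangian}

Define $D=m_{02}m_{31}-m_{01}m_{32}$. The identities
$$
p_{02}p_{31}-p_{01}p_{32}=(v_0-v_3)(u_1-u_2),\qquad p_{20}p_{13}-p_{10}p_{23}=(u_0-u_3)(v_1-v_2)
$$
show that
\be\label{D}
D=p_{20}p_{13}\,(v_0-v_3)(u_1-u_2)+p_{01}p_{32}\,(u_0-u_3)(v_1-v_2).
\ee

\medskip
\textbf{Theorem 2:} For any $L(g,A,B)$, consider a solution (\ref{bianchi}) which is analytic in $t$ and has all $p_{ij}>0$. Suppose that $D(t_0)\neq0$ and that the rank of $H$ is constant near $t_0$. Then the solution is not deterministic at any point of the slice $t=t_0$.

\medskip
\texttt{Proof:} By (\ref{D}), the vector in (\ref{rot}) is not zero. The condition $\zeta=0$ then means $(\hat u,\hat v)=\vartheta\,(u_1-u_2,v_1-v_2)$, and by (\ref{rot}) every value of $\vartheta$ is allowed. Since $u_1-u_2=p_{k1}-p_{k2}$ and $v_1-v_2=p_{1k}-p_{2k}$, on this subspace (\ref{psi}) becomes
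$$
\psi_k=\tfrac12(m_{k1}+m_{k2})\gamma+(m_{k1}-m_{k2})\vartheta .
$$
The determinant of the map $(\gamma,\vartheta)\mapsto(\psi_0,\psi_3)$ is exactly $D$.

If $H$ has rank one, then $\zeta=0$ and $(\psi_0,\psi_3)$ are a complete set of independent variables. If $H$ has rank two, the same is true of $(\psi_0,\zeta,\psi_3)$. Each bracket in (\ref{quad}) is a positive definite form. Completing the squares defines $\alpha$ and $\beta$, which differ from $\psi_0$ and $\psi_3$ by multiples of $\zeta$, and brings (\ref{quad}) to the form (\ref{normal}).

The Lemma now gives a solution vanishing for $t\leq t_0$. The eliminated fields are linear differential expressions in $X$, so they also vanish there. By Remark 3 this solution is not pure gauge, and by homogeneity the conclusion holds at every point of the slice. $\square$

\medskip
\texttt{Proof of Theorem 1:} One implication is Proposition 3. For the other, assume that $ab\neq0$ and that $L$ is not a function of $R$ alone. With $u_i=bw_i$ and $v_i=aw_i$, formula (\ref{D}) factorizes as
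\be\label{Dab}
D=ab\,(w_0-w_3)(w_1-w_2)\,(p_{20}p_{13}+p_{01}p_{32}).
\ee
The last factor equals $2$ at zero curvature.

Each Taylor term of $L$ is an invariant polynomial in $\Sigma$, and hence a polynomial in the traces $\tr\Sigma^j$. So $L$ is determined by a symmetric analytic function of the $n$ eigenvalues of $\Sigma$, whose partial derivatives are the $w_i$. If $w_i-w_j$ vanished identically for one pair, it would vanish for all pairs, and $L$ would depend only on $\tr\Sigma=R$. Therefore $D$ is a non zero analytic function of the eigenvalues.

By (\ref{AB}), the map from the $\lambda_I^2$ to these eigenvalues at $t=0$ has an invertible differential at the origin. Hence $D(0)\neq0$ for an open dense set of small $\lambda_I$. For the family (\ref{family}) the rank of $H$ is at most one, and by (\ref{rot}) it equals one wherever $D\neq0$. Theorem 2 therefore applies at $t_0=0$, on solutions arbitrarily close to flat space. $\square$

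\medskip
\textbf{Remark 4:} The theorem also covers the Riemann--Cartan theories $L(g,\widetilde R_{(\mu\nu)})$, in which $\nabla g=0$ is imposed in the action. Take $a=b=\frac12$ and write $\Gamma=\omega+Z$, $\Gamma^*=\omega-Z$, so that $\omega$ is metric compatible. The terms linear in $Z$ cancel in $\Sigma$. By Proposition 1, $Z$ is then a projective mode near flat space, and the remaining action is the Riemann--Cartan one for $\omega$. Among these theories, only $f(R)$ is deterministic near flat space.

\subsection{The case of isotropic backgrounds}

The quantity $D$ vanishes on Friedmann backgrounds, but the effect is generically present there too. Write
$$
L=R+c_0R^2+c_1\tr A^2+2c_2\tr AB+c_3\tr B^2+\dots,
$$
$$
C=c_1(c_2+c_3)^2+2c_2(c_1+c_2)(c_2+c_3)+c_3(c_1+c_2)^2 .
$$
On the solutions of Proposition 4, with $A_i$ the eigenvalues of $A$,
\be\label{lead}
\begin{gathered}
u_i-u_j=2(c_1+c_2)(A_i-A_j)+O(\lambda^4),\\
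v_i-v_j=2(c_2+c_3)(A_i-A_j)+O(\lambda^4),\qquad
H=2\begin{pmatrix}c_1&c_2\\c_2&c_3\end{pmatrix}+O(\lambda^2).
\end{gathered}
\ee

\medskip
\textbf{Theorem 3:} If $C\neq0$, the Friedmann solutions of Proposition 4 with small $\lambda_0\neq0$ are not deterministic at any time near $t=0$, except possibly at isolated times.

\medskip
\texttt{Proof:} Now $\zeta=0$. Put $\alpha=\psi_0/m_{01}$ and $\beta=\psi_3/m_{31}$. Then
$$
\alpha=\gamma+\frac{\hat u}{p_{01}}+\frac{\hat v}{p_{10}},\qquad \beta-\alpha=r\cdot(\hat u,\hat v),\qquad r=\frac1{p_{12}}\Big(\frac{v_0-v_1}{p_{01}},\frac{u_0-u_1}{p_{10}}\Big).
$$
By (\ref{lead}), $|r|$ is of order $\lambda_0^2$, and $r^THr=8C\lambda_0^4+O(\lambda_0^6)$ at $t=0$.

Consider the blocks with $k=0$. In the first term of (\ref{tval}), the only time derivative is $\dot\alpha$. The source $f_3$ involves only the components $\delta P_\rho{}^{\sigma\mu0}$, that is, $\delta F$ and $\delta G$. On this background $\delta F\propto\hat v$ and $\delta G\propto\hat u+p_{01}\gamma$, and both are combinations of $\alpha$ and $\hat v$. So the derivative part of the second term of (\ref{tval}) involves only these two variables, and $\dot{\hat v}$ can be removed by integrating by parts. With $X=(\alpha,\hat u,\hat v)$, it follows that
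\be\label{frw}
{\cal L}_2=\frac{m_{01}}{2p_{12}}\dot\alpha^2-\frac{p_{12}}{2h_3^2}\beta'^2-H^{-1}[\hat u,\hat v]+O(\lambda_0)X\dot\alpha+O(\lambda_0^2)XX .
\ee
If $H$ has rank one, $(\alpha,\beta)$ are a complete set of variables and (\ref{frw}) has the form (\ref{normal}). If $H$ has rank two, let $r_\perp$ be a unit vector orthogonal to $r$, and write
$$
(\hat u,\hat v)=(\beta-\alpha)\frac{Hr}{r^THr}+\upsilon\,r_\perp,\qquad
H^{-1}[\hat u,\hat v]=\frac{(\beta-\alpha)^2}{r^THr}+\frac{r^THr}{|r|^2\det H}\,\upsilon^2 .
$$
The coefficient of $\upsilon^2$ stays away from zero as $\lambda_0\to0$. Hence $\upsilon$ can be eliminated algebraically, which changes the coefficient of $\dot\alpha^2$ by $O(\lambda_0^2)$. The result again has the form (\ref{normal}), and the Lemma and Remark 3 apply. $\square$

\medskip
\textbf{Corollary:} If a theory $L(g,A,B)$ is deterministic near flat space, then its quadratic part is $c_0R^2$ plus a multiple of just one of
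$$
\tr A^2,\qquad \tr B^2,\qquad \tr(A-B)^2 .
$$

\texttt{Proof:} By (\ref{D}) and (\ref{lead}),
$$
D=8(c_1+c_2)(c_2+c_3)(A_0-A_3)(A_1-A_2)+O(\lambda^6).
$$
So Theorem 2 forces $(c_1+c_2)(c_2+c_3)=0$, and Theorem 3 forces $C=0$. If $c_1+c_2=0$, then $C=c_1(c_2+c_3)^2$. This leaves $c_1=c_2=0$ or $c_1=c_3=-c_2$. The case $c_2+c_3=0$ is symmetric. $\square$

\medskip
The following approximation illustrates the size of the effect, and is not used in any proof. If the expansion is neglected in (\ref{frw}), and $h_3$ and the $p_{ij}$ are set to one, a mode of wave number $k$ has a frequency $\Omega$ given by
\be\label{disp}
\Omega^2=\frac{k^2}{1+\ell^2k^2},\qquad \ell^2=\tfrac12r^THr\simeq4C(\rho+p)^2 .
\ee
Here $\rho+p=\lambda_0^2$ is the sum of the energy density and the pressure. For $L=R+c\,\tr\Sigma^2$ this gives
$$
\ell^2\simeq16\,a^2b^2c^3(\rho+p)^2 .
$$
If $\ell^2>0$, decay at spatial infinity restores uniqueness, but the response to a source has an instantaneous tail $e^{-|z|/\ell}$. If $\ell^2<0$, the growth rate of the modes is unbounded as $k$ approaches $1/|\ell|$ from above.

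\section{Discussion}

The family of lagrangians proposed in \cite{os} has been classified according to the local uniqueness of its linearized evolution near flat space. The two end points $a=0$ and $a=1$ describe the same theory, written in conjugate connections. One of these connections can be taken torsion free, while the other carries the torsion (\ref{closed}). Every other member, unless it is an $f(R)$ model, loses determinism at arbitrarily low density. This happens in spite of projective invariance and without a wrong sign kinetic term in the sector responsible. It cannot be detected by an expansion around flat space, where $\psi_0=\psi_3$.

Related phenomena are known in other models. A theory with two tetrads and one connection agrees with General Relativity at linear order on many backgrounds, but not beyond it \cite{as}. Modified graviton dispersion relations on backgrounds with torsion were found in \cite{nd,mv}. What is added here is an exact obstruction, together with a necessary and sufficient condition for its absence in the family (\ref{family}).

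Some limitations should be kept in mind. The theorems concern the linearized equations around exact solutions, and non uniqueness for the full non linear equations has not been proved. They also treat the models as exact classical theories. At low density $|\ell|\ll\sqrt{|c|}$, so in an effective theory with a cutoff of order $|c|^{-1/2}$ the relation (\ref{disp}) is only a small correction. For lagrangians depending separately on $A$ and $B$ the conditions obtained are only necessary, and the term $\tr(A-B)^2$ remains undecided. The argument needs two transverse directions, so the dimensions two and three are also left open.

\end{document}
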